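\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Approximating a Dominating Set of Fixed Size \\ in Hereditary Classes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Small dominating sets can be found efficiently in degenerated graphs and in several larger classes. We determine how far this extends when the output may be larger than the optimum $k$. For graphs of any fixed VC-dimension $d$, where the exact problem is $W[1]$-hard in general, we find a dominating set of size at most $(d+1)k$ in $k^{O(k)}(n+m)$ expected time. To our knowledge, the best earlier ratio grows like $\log k$. More generally, if the vertices to be dominated have at most $cs^{\rho}$ distinct neighborhoods in any set of $s$ vertices, the ratio is $\lfloor\rho\rfloor+1$. With $k$ and $c$ as parameters, this ratio is optimal unless $FPT=W[1]$.

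We then classify all hereditary classes. If a class omits some bipartite graph and some split graph, then the domination number is bounded by a polynomial in the fractional domination number, and a dominating set of size $k^{O(1)}$ can be found in polynomial time. In every other hereditary class, no fixed-parameter algorithm finds a dominating set whose size is bounded by a computable function of $k$, unless $FPT=W[1]$.
\end{abstract}

\section{Introduction}

In which classes of graphs can a small dominating set be found efficiently, given that one exists? We study this question for \textit{hereditary} classes, those closed under taking induced subgraphs. The \textit{VC-dimension} of a graph is the VC-dimension of the family of its closed neighborhoods. It is bounded in most classes for which positive answers are known. Examples are degenerated graphs, graphs with no $K_{t,t}$ subgraph, and graphs of bounded twin-width.

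Alon and Gutner \cite{AG} showed that for fixed $k$, a dominating set of size $k$ in a degenerated graph can be found in linear time. Our first main result achieves linear time in every class of bounded VC-dimension, at the price of a constant factor in the size of the solution.

Our second main result locates the exact limit of approximability. Dominating sets in a hereditary class can be approximated in terms of the optimum if and only if the class omits a bipartite graph and a split graph, assuming $FPT\neq W[1]$. This condition is weaker than bounded VC-dimension.

\textbf{The Dominating Set Problem.} With the solution size $k$ as parameter, the problem is $W[2]$-complete \cite{DF}. The algorithm of \cite{AG} takes $k^{O(dk)}n$ time in $d$-degenerated graphs. Tractability was extended to graphs with no $K_{t,t}$ subgraph by Philip, Raman and Sikdar \cite{PRS} and by Telle and Villanger \cite{TV}. Further classes are reached by the progressive algorithms of Fabia\'nski et al.\ \cite{FPST}; see also the recent work of Cheng, Mock and Rossmanith \cite{CMR}. Very recently, Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that all first-order properties, domination among them, are fixed-parameter tractable in monadically dependent classes. Exact algorithms cannot be expected to reach all classes of bounded VC-dimension. Bringmann et al.\ \cite{BKMN} showed that hitting set is $W[1]$-hard when the VC-dimension and its dual are both $2$, and this carries over to domination.

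\textbf{Approximating Dominating Sets.} In general graphs, Chen and Lin \cite{CL} ruled out fixed-parameter algorithms with a constant ratio. Karthik, Laekhanukit and Manurangsi \cite{KLM} ruled out every ratio that is a computable function of $k$. For VC-dimension $d$, the ratio $O(d\log (dk))$ is attainable in polynomial time by means of $\eps$-nets \cite{BG,ERS}. A constant ratio in polynomial time is unlikely, even for covering by sets that pairwise share at most one element \cite{KAR}. Badanidiyuru, Kleinberg and Lee \cite{BKL} gave a fixed-parameter approximation scheme for the \textit{number of elements covered} by $k$ sets in a family of bounded VC-dimension. For covering all the elements, we know of no ratio better than $O(\log k)$, even in fixed-parameter time. Nor do we know of a general result for classes of unbounded VC-dimension, beyond special cases such as graphs with no induced $K_{1,t}$, where any maximal independent set is a good approximation.

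\textbf{Our Results.} Suppose that the vertices to be dominated have at most $c|X|^\rho$ distinct neighborhoods in every vertex set $X$. If $k$ vertices suffice to dominate them, we find $(\lfloor\rho\rfloor+1)k$ vertices that do so, in $k^{O(k)}(n+m)$ expected time (Theorem \ref{main}). There is a deterministic version with an extra factor of $n^{\delta}$, and the weighted case is no harder. The ratio is $d+1$ for VC-dimension $d$. It is $3$ for covering points in the plane by given triangles, rectangles, ellipses, or other shapes of constant complexity. With $k$ and $c$ as parameters, every smaller ratio is $W[1]$-hard (Theorem \ref{lower}).

For a hereditary class that omits a bipartite graph and a split graph, we prove that the domination number is at most a polynomial in the fractional domination number. A dominating set of that size can be found in polynomial time. In all other hereditary classes there is no approximation at all (Theorem \ref{dichotomy}). The positive side is an $\eps$-net theorem in which the VC-dimension is bounded only on independent sets. An example shows that the bound $O(k\log k)$ of the classical theorem fails in this setting, and that the loss can be quadratic.

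\textbf{Techniques.} The first algorithm computes many sets of size $k$, such that each vertex is missed by only a few of them. It uses the reweighting method of Clarkson \cite{Cl} and of Br\"onnimann and Goodrich \cite{BG}, with a large multiplier as in \cite{AKZ}. Each round solves a coverage problem in the manner of \cite{BKL}. A count, related to Matou\v{s}ek's fractional Helly theorem \cite{M04}, then shows that $\lfloor\rho\rfloor+1$ of the sets dominate everything. The point is that $k$ affects the constant in this count, but not the exponent. The lower bound composes the clique problem with an error-correcting code, following Lin, Ren, Sun and Wang \cite{LRSW}.

For the classification we build an independent set with too many distinct neighborhoods, unless a small dominating set appears first. Each new vertex has to split many classes of neighborhoods at once, and we obtain it by sampling from an equilibrium of a suitable game. Sampling from an equilibrium was used by Alon et al.\ \cite{ABKKW} to dominate majority tournaments.

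\section{Preliminaries}

Graphs are finite and simple, with $n$ vertices and $m$ edges, and are given by adjacency lists. The closed neighborhood of $v$ is $N[v]$, and $N[X]=\bigcup_{v\in X}N[v]$. A set $D$ \textit{dominates} the vertices of $N[D]$. The domination number of $G$ is $\gamma(G)$. The \textit{fractional domination number} $\gamma^*(G)$ is the least total of nonnegative vertex weights that give every $N[v]$ weight at least $1$. Clearly $\gamma^*(G)\le\gamma(G)$. A graph is \textit{split} if its vertex set is the union of a clique and an independent set. A class \textit{omits} a graph that does not belong to it.

The \textit{trace} of a set $F$ on a set $X$ is $F\cap X$. The trace of a vertex $v$ means the trace of $N[v]$. A family $\mathcal F$ \textit{shatters} $X$ if every subset of $X$ is the trace of a member of $\mathcal F$. Its \textit{VC-dimension} is the largest size of a shattered set. The \textit{dual} family is obtained by exchanging the roles of sets and elements. Parts (a) and (b) below are classical (see \cite{M02}), and part (c) is due to Haussler \cite{Ha}.

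\begin{proposition}\label{vc}
Let $\mathcal F$ be a family of subsets of a finite set, of VC-dimension at most $d$, where $d\ge1$.
\begin{itemize}
\item[(a)] The members of $\mathcal F$ have at most $|X|^d+1$ traces on any set $X$.
\item[(b)] The dual family has VC-dimension less than $2^{d+1}$.
\item[(c)] Let $\mu$ be a probability distribution and $0<\eta\le1$. A subfamily in which $\mu(F\triangle F')>\eta$ for all distinct $F,F'$ has at most $e(d+1)(2e/\eta)^d$ members.
\end{itemize}
\end{proposition}

\begin{proposition}\label{klm}
\cite{KLM} Unless $FPT=W[1]$, there are no computable functions $f,g$ for which an $f(k)n^{O(1)}$ time algorithm finds a dominating set of size at most $g(k)$ in every graph $G$ with $\gamma(G)\le k$.
\end{proposition}

As in \cite{AG}, a \textit{black and white graph} $G=(B\uplus W,E)$ has its vertex set $V$ divided into black and white vertices. A dominating set of such a graph is any $D\subseteq V$ with $B\subseteq N[D]$. An ordinary graph is regarded as entirely black.

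\begin{definition}
Let $c,\rho\ge1$, with $\rho$ rational. A black and white graph is $(c,\rho)$-bounded if the black vertices have at most $c|X|^\rho$ distinct traces on every nonempty set $X\subseteq V$.
\end{definition}

By Proposition \ref{vc}(a), a graph of VC-dimension $d\ge1$ is $(2,d)$-bounded.

\section{Algorithms for Bounded VC-Dimension}

\subsection{The Linear Time Algorithm}

In this section $k,n\ge2$, $B\neq\emptyset$ and $h=\lfloor\rho\rfloor+1$. We say that $D$ \textit{misses} the vertices outside $N[D]$. The ratio of the algorithm comes from the following count.

\begin{lemma}\label{count}
Let $G$ be $(c,\rho)$-bounded. Let $D_1,\ldots,D_T$ be sets of at most $k$ vertices each, such that every black vertex is missed by at most $\ell$ of them. If
\begin{equation}\label{T}
\binom{T}{h}>c\,(kT)^\rho\,\ell^{\,h},
\end{equation}
then the union of some $h$ of these sets is a dominating set.
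\end{lemma}

\begin{proof}
For $b\in B$, let $M(b)$ be the set of indices $j$ such that $D_j$ misses $b$. It is determined by the trace of $b$ on $D_1\cup\cdots\cup D_T$, so there are at most $c(kT)^\rho$ distinct sets $M(b)$. Each has at most $\ell^{\,h}$ subsets of size $h$. By (\ref{T}), some set $J$ of $h$ indices is contained in no $M(b)$. Then $\bigcup_{j\in J}D_j$ dominates $B$.
\qed
\end{proof}

The next lemma supplies sets that miss only a small weight.

\begin{lemma}\label{almost}
Suppose that the family $\{N[v]\cap B: v\in V\}$ has VC-dimension at most $\Delta$, where $\Delta\ge1$. Given an integer $Q\ge2$ and a probability distribution $\mu$ on $B$, one can either find a set $D$ with $|D|\le k$ and $\mu(B\setminus N[D])\le 1/Q$, or correctly conclude that there is no dominating set of size at most $k$. For an absolute integer constant $a$, this can be done in $O(n+m)+(Qk\log n)^{a\Delta k}$ expected time, and deterministically in $(Qk)^{a\Delta k}(n+m)$ time.
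\end{lemma}

\begin{proof}
Let $Z$ consist of $s=\lceil Q(k+1)\ln(n+1)\rceil$ independent samples from $\mu$. A fixed set that misses more than $1/Q$ of the weight dominates $Z$ with probability at most $e^{-s/Q}\le(n+1)^{-k-1}$. There are at most $(n+1)^k$ sets of size at most $k$. So with probability at least $1/2$, every such set that dominates $Z$ is an acceptable answer.

Group the vertices by their traces on $Z$. This takes $O(n+m)$ time, by refining a partition of $V$ with $N[z]$ for each $z\in Z$. Keep one representative of each of the at most $s^\Delta+1$ groups, and test all sets of at most $k$ representatives. If none dominates $Z$, then no set of at most $k$ vertices dominates $B$. Otherwise take one that does, and compute the weight it misses in $O(n+m)$ time. If this exceeds $1/Q$, start again. The expected number of trials is at most $2$.

For the deterministic version, define the distance between $v$ and $v'$ to be $\mu(B\cap(N[v]\triangle N[v']))$. Greedily choose a maximal set $R$ of vertices at pairwise distances greater than $1/(kQ)$. Each new member requires $O(n+m)$ time to compute its distance to all vertices. By Proposition \ref{vc}(c), $|R|\le(kQ)^{O(\Delta)}$. If there is a dominating set of size at most $k$, replace each of its vertices by a member of $R$ within distance $1/(kQ)$. The resulting set misses weight at most $1/Q$. It therefore suffices to test all subsets of $R$ of size at most $k$.
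\qed
\end{proof}

\begin{theorem}\label{main}
Fix $c$ and $\rho$. There is an algorithm that, given $k$ and a $(c,\rho)$-bounded black and white graph, finds a dominating set of size at most $(\lfloor\rho\rfloor+1)k$ or correctly reports that there is none of size at most $k$. Its expected running time is $k^{O(k)}(n+m)$. For every fixed $\delta>0$, there is a deterministic version with running time $k^{O(k)}n^\delta(n+m)$. If $c$ is part of the input, the factor $k^{O(k)}$ becomes a computable function of $k$ and $c$.
\end{theorem}

\begin{proof}
If the family $\{N[b]:b\in B\}$ shatters a nonempty set $X$, then $2^{|X|}\le c|X|^\rho$. So its VC-dimension is bounded in terms of $c$ and $\rho$. Proposition \ref{vc}(b) gives a computable bound $\Delta=\Delta(c,\rho)$ for the dual family, which is the one in Lemma \ref{almost}.

Set $\ell=2a\Delta k$ in the randomized version and $\ell=\lceil a\Delta k/\delta\rceil$ in the deterministic one. Let $T$ be the least integer satisfying (\ref{T}). It exists because $h>\rho$, and it is polynomial in $k$ when $c,\rho,\delta$ are fixed. Let $q=\lceil(3n)^{1/\ell}\rceil$, and run Algorithm \ref{alg}.

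In each round, the vertices whose weight is multiplied by $q$ carry at most a $1/(qT)$ fraction of the total. So the total weight grows by a factor of at most $1+1/T$ per round, and it stays below $3n$. A vertex that is missed $\ell$ times would have weight at least $q^\ell\ge3n$. Hence every black vertex is missed by fewer than $\ell$ of the sets $D_j$. By Lemma \ref{count}, the last loop finds a dominating set.

We have $q\le2(3n)^{1/\ell}$, and $(\log n)^x\le(2x)^x\sqrt n$ for all $x\ge1$. In the randomized version, a round thus takes $O(n+m)+(Tk\Delta)^{O(\Delta k)}n$ expected time. In the deterministic version it takes $O((2Tk)^{a\Delta k}n^\delta(n+m))$ time. There are $T$ rounds, and the last loop tests at most $T^h$ sets in linear time each.
\qed
\end{proof}

\begin{algorithm}
\DontPrintSemicolon
\KwIn{A $(c,\rho)$-bounded graph $G=(B\uplus W,E)$ and an integer $k$}
\KwOut{A dominating set of size at most $hk$, or $NONE$ (only when there is none of size at most $k$)}
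Give every black vertex weight $1$\;
\For{$j\leftarrow 1$ \KwTo $T$}{
Apply Lemma \ref{almost} with $Q=qT$ and $\mu$ proportional to the weights\;
\If{it concludes that there is no dominating set of size at most $k$}{\Return{$NONE$}}
Let $D_j$ be the set it finds\;
Multiply by $q$ the weight of every black vertex missed by $D_j$\;
}
\ForAll{$J\subseteq\{1,\ldots,T\}$ with $|J|=h$}{
\If{$\bigcup_{j\in J}D_j$ dominates $B$}{\Return{$\bigcup_{j\in J}D_j$}}
}
\caption{$ApproximateDominatingSet(G,k)$}\label{alg}
\end{algorithm}

\begin{corollary}
For every fixed $d\ge1$, in a graph of VC-dimension at most $d$ with $\gamma(G)\le k$, a dominating set of size at most $(d+1)k$ can be found in $k^{O(k)}(n+m)$ expected time.
\end{corollary}

The theorem also applies to set cover. Take the incidence graph, with the elements black and the sets white. If every $s\ge1$ of the sets divide the elements into at most $cs^\rho$ classes, this graph is $(c+1,\rho)$-bounded. A black vertex in a dominating set can be replaced by any set that contains it.

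For a geometric instance, recall that $s$ semialgebraic sets in $\mathbb R^p$, each defined by a bounded number of polynomial inequalities of bounded degree, divide $\mathbb R^p$ into $O(s^p)$ classes \cite{M02}. This gives the following.

\begin{corollary}
Suppose that a finite set of points in $\mathbb R^p$ can be covered by $k$ members of a given family of semialgebraic sets of constant description complexity. Then a cover by $(p+1)k$ members can be found in expected time $k^{O(k)}$ times the size of the incidence graph.
\end{corollary}

\subsection{The Weighted Case}

Let the vertices have positive costs, and let $OPT_k$ be the least cost of a dominating set of size at most $k$. Within the same time bounds, one can find a dominating set of size at most $hk$ and cost at most $h\cdot OPT_k$. It is enough that Lemma \ref{almost} return a set of cost at most $OPT_k$.

In the randomized version, use the cheapest vertex of each group as its representative, and take the cheapest set of at most $k$ representatives that dominates $Z$. In the deterministic version, build $R$ by scanning the vertices in order of increasing cost, and return the cheapest acceptable subset of $R$. In both versions each vertex of an optimal solution has a representative that costs no more, so the returned set costs at most $OPT_k$.

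\subsection{Optimality of the Ratio}

A $(c,\lfloor\rho\rfloor)$-bounded graph is also $(c,\rho)$-bounded. The next theorem therefore shows that the ratio in the last statement of Theorem \ref{main} is optimal for every $\rho$.

\begin{theorem}\label{lower}
Fix an integer $r\ge1$ and $0<\delta<1$. With $k+c$ as the parameter, it is $W[1]$-hard to distinguish $(c,r)$-bounded black and white graphs that have a dominating set of size at most $k$ from those that have none of size at most $(r+1-\delta)k$.
\end{theorem}

\begin{proof}
We reduce from finding a clique of size $t\ge2$ in a graph $F$ with $N$ vertices. Let
\[
p=\binom t2,\qquad g=\lceil 2(r+1)/\delta\rceil,\qquad \lambda=(r+1)gp .
\]
Let $M=gpR$, where $R$ is the least integer for which $\delta M/(2(r+1))>2\lambda^2t$. Put $k=M+pR=(1+1/g)M$. Choose a prime $q$ with $\max\{M,N^{1/t}\}\le q\le4MN^{1/t}$. Identify the vertices of $F$ with distinct polynomials over $\mathbb F_q$ of degree less than $t$. Two of them agree at fewer than $t$ of the points $1,\ldots,M$.

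The graph $G$ is bipartite and has two kinds of white vertices.
\begin{itemize}
\item A \textit{code vertex} $(x,z)$ for each $x\le M$ and $z\in\mathbb F_q^t$.
\item An \textit{edge vertex} $(a,i,j,v,v')$ for each $a\le R$, each $1\le i<j\le t$, and each ordered pair $(v,v')$ of adjacent vertices of $F$. We say that it lies in \textit{copy} $a$.
\end{itemize}
A \textit{test} is a tuple $(i,j,\alpha,\beta)$ with $1\le i<j\le t$ and $\alpha,\beta\in\mathbb F_q$. A vector $z$ \textit{matches} it if $(z_i,z_j)=(\alpha,\beta)$. An edge vertex with the same $i,j$ \textit{matches it at $x$} if $(v(x),v'(x))=(\alpha,\beta)$.

There is a black vertex $(a,x,\tau_1,\ldots,\tau_r)$ for each $a\le R$, each $x\le M$, and each sequence of $r$ tests. It is adjacent to the code vertices $(x,z)$ such that $z$ matches none of these tests. It is also adjacent to the edge vertices in copy $a$ that match one of these tests at $x$. The size of $G$ is at most a computable function of $t$ times $N^{O(r)}$.

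Consider a set $X$ of $s\ge1$ vertices. For fixed $a,x,i,j$, each code vertex $(x,z)$ and each edge vertex in copy $a$ matches at most one test $(i,j,\alpha,\beta)$. So as $\alpha,\beta$ vary, the set of such vertices in $X$ that match the test takes at most $s+1$ values. The black vertices outside $X$ therefore have at most $RM(p(s+1))^r$ traces on $X$. Hence $G$ is $(c,r)$-bounded for $c=RM(2p)^r+1$.

Suppose that $v_1,\ldots,v_t$ form a clique. Take the code vertices $(x,z^x)$, where $z^x=(v_1(x),\ldots,v_t(x))$, and the edge vertices $(a,i,j,v_i,v_j)$. These are $k$ vertices. If $(a,x,\tau_1,\ldots,\tau_r)$ is not adjacent to $(x,z^x)$, then $z^x$ matches one of its tests. The corresponding edge vertex in copy $a$ matches that test at $x$. So all black vertices are dominated.

Conversely, let $S$ be a dominating set with
\[
|S|\le(r+1-\delta)k\le(r+1-\delta/2)M .
\]
The set $B$ is independent, and each black vertex is adjacent to a code vertex because $q^2>r$. So we may assume that $S\subseteq W$. Some copy $a$ contains at most $(r+1)M/R=\lambda$ vertices of $S$. Call them \textit{chosen}. They involve at most $2\lambda$ vertices of $F$, and there are at most $2\lambda^2t$ points $x$ at which two of those vertices agree. On the other hand, at least $\delta M/(2(r+1))$ points $x$ occur in at most $r$ code vertices of $S$. By the choice of $R$, we can fix such a point $x$ at which no two of the involved vertices agree.

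Call a test \textit{free} if no chosen vertex matches it at $x$. Free tests exist, since $q>\lambda$. Suppose that for every code vertex $(x,z)\in S$, the vector $z$ matches a free test. List one such test for each of them, and extend the list by free tests to length $r$. The resulting black vertex $(a,x,\tau_1,\ldots,\tau_r)$ is not dominated, a contradiction.

Hence there is a vector $z$ such that each test $(i,j,z_i,z_j)$ is matched at $x$ by a chosen vertex. For each $i$, exactly one involved vertex $v_i$ satisfies $v_i(x)=z_i$. The chosen vertices show that $v_i$ and $v_j$ are adjacent whenever $i<j$. Thus $F$ has a clique of size $t$.
\qed
\end{proof}

\section{Hereditary Classes}

\subsection{Omitting a Bipartite Graph and a Split Graph}

All graphs in this section are ordinary graphs. The classes considered here may have unbounded VC-dimension; for instance, they may contain the complements of all bipartite graphs. What remains bounded is the VC-dimension on independent sets.

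\begin{definition}
Let $d\ge1$. A graph is $d$-tame if for every independent set $I$, the families $\{N[v]\cap I:v\in V\}$ and $\{N[u]:u\in I\}$ both have VC-dimension at most $d$.
\end{definition}

The following Ramsey argument is of a standard kind; compare \cite{BLLPT}.

\begin{lemma}\label{ramsey}
If a hereditary class omits a bipartite graph and a split graph, then there is a $d$ such that all its members are $d$-tame.
\end{lemma}

\begin{proof}
Let both omitted graphs have at most $t$ vertices, where $t\ge2$. Choose $s$ so that every graph on $s$ vertices has a clique or an independent set of size $t$. Suppose that in some member $G$ of the class, the closed neighborhoods shatter an independent set $I$ of size $t2^s$. Label the vertices of $I$ by the pairs $(A,i)$ with $A\subseteq\{1,\ldots,s\}$ and $1\le i\le t$. For each $j\le s$, choose $v_j$ with $N[v_j]\cap I=\{(A,i):j\in A\}$. These traces are distinct and have more than one element, so the $v_j$ are distinct and lie outside $I$.

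Some $t$ of the $v_j$ form a set $Y$ that is a clique or is independent. Every subset of $Y$ is the trace on $Y$ of at least $t$ vertices of $I$. Hence $G$ contains, as induced subgraphs, either all split graphs or all bipartite graphs with at most $t$ vertices. This is a contradiction. The first family in the definition therefore has VC-dimension less than $t2^s$. The second is its dual, and Proposition \ref{vc}(b) applies.
\qed
\end{proof}

For a vertex $u$, let $H_u=V\setminus N[u]$ be the set of vertices that fail to dominate $u$. The next lemma holds in every graph and is the main step. Roughly, it says that if all the sets $H_u$ are small under several distributions, then a bounded number of them contain new distributions under which the others are still small.

\begin{lemma}\label{split}
For every positive integer $R$ and every $\eps'>0$, there are $\eps>0$ and an integer $K$ with the following property. Let $U$ be a nonempty set of vertices of a graph. Let $\mu_1,\ldots,\mu_r$, where $1\le r\le R$, be probability distributions on $V$ with $\mu_j(H_u)\le\eps$ for all $j$ and all $u\in U$. Then there are
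\begin{itemize}
\item vertices $b_1,\ldots,b_r\in V$ and $y_1,\ldots,y_K\in U$, and
\item for some of the pairs $(a,j)$, a probability distribution $\nu_{a,j}$ whose support is contained in $H_{y_a}\cap\supp\mu_j$,
\end{itemize}
such that the following holds. For every $u\in U$ that is not dominated by $\{b_1,\ldots,b_r\}$, there is an index $a$ such that, for at least $r/8$ values of $j$, the distribution $\nu_{a,j}$ is defined and $\nu_{a,j}(H_u)\le\eps'$.
\end{lemma}

\begin{proof}
Choose $K\ge64/\eps'$ so that $2Re^{-K/72}<1/2$. Put $\theta=1/(4K^2R)$ and $\eps=\theta/2$. Let $\mu_{\min}$ be the least positive value among the $\mu_j(b)$, and put $\zeta=\theta\mu_{\min}/24$.

\smallskip\noindent\textit{Step 1: an equilibrium.}
For a probability distribution $w$ on $U$, define
\begin{align*}
L(b)&=\sum_{y\in U:\ b\in H_y}w(y), &
\omega_j(b)&=\mu_j(b)\max\{0,\theta-L(b)\},\\
\sigma_j(u)&=\zeta+\omega_j(H_u), &
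F_u(w)&=\frac1r\sum_{j=1}^r\sum_{y\in U}w(y)\frac{\sigma_j(u)}{\sigma_j(u)+\sigma_j(y)}.
\end{align*}
Here $\omega_j(X)$ stands for $\sum_{b\in X}\omega_j(b)$, and $L,\omega_j,\sigma_j$ all depend on $w$. Each $F_u$ is continuous. By the symmetry between $u$ and $y$, we have $\sum_uw(u)F_u(w)=1/2$.

We claim that some $w$ satisfies $F_u(w)\le1/2$ for all $u\in U$. The argument is that of Nash \cite{Na}. Let $g_u(w)=\max\{0,F_u(w)-1/2\}$. By Brouwer's theorem, the map that replaces each $w(u)$ by $(w(u)+g_u)/(1+\sum_yg_y)$ has a fixed point. At that point $g_u=w(u)\sum_yg_y$ for all $u$. Some $u$ with $w(u)>0$ has $F_u(w)\le1/2$, and hence $g_u=0$. It follows that all the $g_y$ vanish. Fix this $w$.

The expectation of $L(b)$ under $\mu_j$ is $\sum_yw(y)\mu_j(H_y)\le\theta/2$. So we can choose $b_j\in\supp\mu_j$ with $L(b_j)\le\theta/2$, and then $\omega_j(b_j)\ge12\zeta$. Let $U'$ be the set of vertices of $U$ not dominated by $\{b_1,\ldots,b_r\}$. For $u\in U'$ we have $b_j\in H_u$, so $\omega_j(H_u)\ge12\zeta>0$ for all $j$.

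Fix $u\in U'$, choose $j$ uniformly, and choose $y$ according to $w$. The fraction in the definition of $F_u$ has expectation at most $1/2$. By Markov's inequality it is at most $3/4$ with probability at least $1/3$. In that event $\sigma_j(y)\ge\sigma_j(u)/3$, and so $\omega_j(H_y)\ge\omega_j(H_u)/3-\zeta\ge\omega_j(H_u)/4$. Thus
\begin{equation}\label{third}
\Pr_{j,y}\bigl[\omega_j(H_y)\ge\omega_j(H_u)/4\bigr]\ge1/3\qquad\text{for every }u\in U'.
\end{equation}

\smallskip\noindent\textit{Step 2: sampling.}
Draw $y_1,\ldots,y_K$ independently from $w$. The disjoint sets $P_a=H_{y_a}\setminus\bigcup_{a'\ne a}H_{y_{a'}}$ will support the new distributions. We claim that the following hold together with positive probability.
\begin{itemize}
\item[(i)] For every $j$ and every real $x$, the fraction of indices $a$ with $\omega_j(H_{y_a})\ge x$ is at least $\Pr_y[\omega_j(H_y)\ge x]-1/12$.
\item[(ii)] For all $a$ and $j$, we have $\omega_j(P_a)\ge\omega_j(H_{y_a})/2$.
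\end{itemize}
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} states that the empirical distribution function of $K$ independent copies of a real random variable is everywhere within $\xi$ of the true one, except with probability at most $2e^{-2K\xi^2}$. So (i) fails with probability at most $2re^{-K/72}<1/2$.

For (ii), condition on $y_a$. A vertex $b$ with $\omega_j(b)>0$ has $L(b)<\theta$, so it lies in some other $H_{y_{a'}}$ with probability at most $K\theta$. By Markov's inequality, (ii) fails for a given pair $(a,j)$ with probability at most $2K\theta$. It fails for some pair with probability at most $2K^2r\theta\le1/2$.

Fix a sample satisfying (i) and (ii). Whenever $\omega_j(P_a)>0$, let $\nu_{a,j}$ be the restriction of $\omega_j$ to $P_a$, normalized to total weight $1$.

\smallskip\noindent\textit{Step 3: counting good pairs.}
Let $u\in U'$. By (\ref{third}) and (i), at least $Kr/4$ pairs $(a,j)$ satisfy $\omega_j(H_{y_a})\ge\omega_j(H_u)/4$. By (ii), each of these pairs satisfies $\omega_j(P_a)\ge\omega_j(H_u)/8>0$, so $\nu_{a,j}$ is defined. If such a pair has $\nu_{a,j}(H_u)>\eps'$, then
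\[
\omega_j(H_u\cap P_a)>\eps'\omega_j(H_u)/8 .
\]
As the sets $P_a$ are disjoint, this happens for at most $8/\eps'\le K/8$ values of $a$ for each $j$. At least $Kr/8$ pairs therefore have $\nu_{a,j}(H_u)\le\eps'$. Some index $a$ occurs in at least $r/8$ of them.
\qed
\end{proof}

Iterating the lemma gives the central combinatorial statement.

\begin{theorem}\label{core}
For every $d$ there are $0<\eps\le1/2$ and $C$ with the following property. Let $U$ be a set of vertices in a $d$-tame graph. If some probability distribution $\mu$ on $V$ satisfies $\mu(N[u])\ge1-\eps$ for all $u\in U$, then $U$ can be dominated by at most $C$ vertices.
\end{theorem}

\begin{proof}
Choose $T$ with $(9/8)^T>T^d+1$. We prove by downward induction on $t=T,\ldots,0$ that there are constants $0<\eps_t\le1/2$ and $C_t$ for which the following holds in every $d$-tame graph.

\begin{quote}
Let $I$ be an independent set of size $t$, and let $U\subseteq V\setminus N[I]$. Let $\mu_1,\ldots,\mu_r$ be probability distributions on $V$, with $r\ge(9/8)^t$. Suppose that all vertices in $\supp\mu_j$ have the same trace on $I$, and that these $r$ traces are distinct. If $\mu_j(H_u)\le\eps_t$ for all $j$ and all $u\in U$, then $U$ can be dominated by at most $C_t$ vertices.
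\end{quote}

The theorem is the case $t=0$, $r=1$. For $t=T$ the assumptions cannot be met, since there are at most $T^d+1$ traces on $I$ by Proposition \ref{vc}(a). So we may take $\eps_T=1/2$ and $C_T=0$.

Let $t<T$, and note that $r\le2^t$. Take $\eps$ and $K$ from Lemma \ref{split} for $R=2^t$ and $\eps'=\eps_{t+1}$, and put $\eps_t=\min\{\eps,\eps_{t+1}/2\}$. We may assume that $U\ne\emptyset$. Apply the lemma, and put $b_1,\ldots,b_r$ and $y_1,\ldots,y_K$ into the dominating set. Each vertex $u\in U$ that is still not dominated has an index $a$ and a set $A\subseteq\{1,\ldots,r\}$, with $|A|\ge r/8$, such that $\nu_{a,j}(H_u)\le\eps_{t+1}$ for all $j\in A$. Divide these vertices into at most $K2^r$ classes according to the pair $(a,A)$.

Consider one nonempty class $U^*$, with its pair $(a,A)$. Since $y_a\in U$, the set $I^*=I\cup\{y_a\}$ is independent and has size $t+1$. The class $U^*$ is disjoint from $N[I^*]$. We use two kinds of distributions.
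\begin{itemize}
\item For every $j$, the distribution $\mu_j$ conditioned on $N[y_a]$. As $\mu_j(N[y_a])\ge1/2$, it gives each $H_u$ with $u\in U^*$ weight at most $2\eps_t\le\eps_{t+1}$.
\item For every $j\in A$, the distribution $\nu_{a,j}$. It also gives each such $H_u$ weight at most $\eps_{t+1}$.
\end{itemize}
A distribution with index $j$ is supported in $\supp\mu_j$. The support dominates $y_a$ at every vertex in the first kind, and at no vertex in the second. Thus each distribution has a single trace on $I^*$, and all these traces are distinct. Their number is $r+|A|\ge(9/8)^{t+1}$. By induction, $U^*$ can be dominated by $C_{t+1}$ vertices. We may therefore take $C_t=2^t+K+K2^{2^t}C_{t+1}$.
\qed
\end{proof}

\begin{theorem}\label{poly}
For every fixed $d$, there is a polynomial time algorithm that finds, in any $d$-tame graph $G$, a dominating set of size $O(\gamma^*(G)^d)$.
\end{theorem}

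\begin{proof}
Take $\eps$ and $C$ from Theorem \ref{core}. Compute an optimal fractional dominating set by linear programming, and divide it by $\gamma^*$. This gives a probability distribution $\mu$ with $\mu(N[v])\ge1/\gamma^*$ for all $v$. Put $\eta=\eps/\gamma^*$. Greedily choose a set $I$ that is maximal subject to two conditions: it is independent, and $\mu(N[y]\triangle N[y'])>\eta$ for all distinct $y,y'\in I$. Since $G$ is $d$-tame, Proposition \ref{vc}(c) gives $|I|\le e(d+1)(2e\gamma^*/\eps)^d$.

For $y\in I$, let $U_y$ be the set of vertices $u$ with $\mu(N[u]\triangle N[y])\le\eta$. By maximality, every vertex outside $N[I]$ lies in some $U_y$. For $u\in U_y$,
\[
\frac{\mu(N[y]\setminus N[u])}{\mu(N[y])}\le\eta\gamma^*=\eps .
\]
So Theorem \ref{core} applies to $U_y$, with $\mu$ conditioned on $N[y]$. Hence $U_y$ can be dominated by at most $C$ vertices. As $C$ depends only on $d$, exhaustive search finds such vertices in polynomial time. Together with $I$, these sets form a dominating set of size at most $(C+1)|I|$.
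\qed
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{dichotomy}
Let $\mathcal C$ be a hereditary class of graphs.
\begin{enumerate}
\item If $\mathcal C$ omits a bipartite graph and a split graph, then there are a constant $d$ and a polynomial time algorithm that finds, in every $G\in\mathcal C$, a dominating set of size $O(\gamma^*(G)^d)$. In particular its size is $O(\gamma(G)^d)$.
\item Otherwise, $\gamma$ is unbounded on the members of $\mathcal C$ with $\gamma^*\le3$. Moreover, unless $FPT=W[1]$, there are no computable $f,g$ for which an $f(k)n^{O(1)}$ time algorithm finds a dominating set of size at most $g(k)$ in every $G\in\mathcal C$ with $\gamma(G)\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Lemma \ref{ramsey} and Theorem \ref{poly}.

In the second part, $\mathcal C$ contains all split graphs or all bipartite graphs. Let $\mathcal F$ be a nonempty family of nonempty subsets of a set $X$, and form its incidence graph on $X\uplus\mathcal F$. Turn it into a member $G$ of $\mathcal C$, either by making $X$ a clique or by adding one vertex adjacent to all of $X$. A hitting set of $\mathcal F$ of size $k$ gives a dominating set of $G$ of size at most $k+1$. Conversely, a dominating set of $G$ gives a hitting set that is no larger: drop the added vertex, and replace each member of $\mathcal F$ by one of its elements.

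Taking for $\mathcal F$ the closed neighborhoods of an arbitrary graph, we obtain the hardness statement from Proposition \ref{klm}. Next take for $\mathcal F$ all $s$-element subsets of a set $X$ of size $2s$. Then $\gamma(G)>s$. Weight $1/s$ on each element of $X$, and weight $1$ on the added vertex if there is one, shows that $\gamma^*(G)\le3$.
\qed
\end{proof}

For bounded VC-dimension, the $\eps$-net theorem gives $\gamma=O(\gamma^*\log 2\gamma^*)$. No such bound holds throughout the first case of Theorem \ref{dichotomy}. Note that $K_{2,3}$ is bipartite and $K_{1,1,3}$ is split.

\begin{proposition}\label{example}
For every prime $q$ there is a graph with no induced $K_{2,3}$ and no induced $K_{1,1,3}$, for which $\gamma^*\le2(q+1)$ and $\gamma>q^2/2$.
\end{proposition}

\begin{proof}
Make the $q^2+q+1$ points of the projective plane of order $q$ into a clique. For every line $\ell$, add a clique $Q_\ell$ with one vertex for each set of $\lceil(q+1)/2\rceil$ points of $\ell$, and join that vertex to those points. Any three independent vertices include two from different cliques $Q_\ell$. These two have at most one common neighbor. This excludes both induced subgraphs.

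Weight $2/(q+1)$ on every point is a fractional dominating set, so $\gamma^*\le2(q+1)$. Now let a dominating set consist of $s_1$ points and $s_2$ other vertices. If it contains no vertex of $Q_\ell$, it must contain at least $(q+1)/2$ points of $\ell$. Every point lies on $q+1$ lines, so $s_1\ge(q^2+q+1-s_2)/2$. Hence $s_1+s_2>q^2/2$.
\qed
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item Theorem \ref{dichotomy} classifies approximability only. It remains open to describe the hereditary classes in which a \textit{minimum} dominating set can be found in fixed-parameter time. Unless $FPT=W[1]$, they all fall under the first case of the theorem.
\item It would be interesting to know which hereditary classes of unbounded VC-dimension admit a constant ratio in fixed-parameter time. Proposition \ref{example} shows that comparison with $\gamma^*$ cannot give such a ratio for all tame graphs.
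\item In Theorem \ref{lower} the constant $c$ grows with $k$. We do not know whether the ratio $\lfloor\rho\rfloor+1$ is also optimal for some fixed $c$. Nor do we know whether the exponent in the running time of Theorem \ref{poly} can be made independent of $d$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler. Dominating sets in $k$-majority tournaments. \textit{J. Combin. Theory Ser. B} 96, 2006.

\bibitem{AG} N. Alon and S. Gutner. Linear time algorithms for finding a dominating set of fixed size in degenerated graphs. \textit{Algorithmica} 54, 2009.

\bibitem{AKZ} S. Assadi, N. Karpov and Q. Zhang. Distributed and streaming linear programming in low dimensions. \textit{PODS}, 2019.

\bibitem{BKL} A. Badanidiyuru, R. Kleinberg and H. Lee. Approximating low-dimensional coverage problems. \textit{SoCG}, 2012.

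\bibitem{BLLPT} N. Bousquet, A. Lagoutte, Z. Li, A. Parreau and S. Thomass\'e. Identifying codes in hereditary classes of graphs and VC-dimension. \textit{SIAM J. Discrete Math.} 29, 2015.

\bibitem{BKMN} K. Bringmann, L. Kozma, S. Moran and N. S. Narayanaswamy. Hitting set for hypergraphs of low VC-dimension. \textit{ESA}, 2016.

\bibitem{BG} H. Br\"onnimann and M. T. Goodrich. Almost optimal set covers in finite VC-dimension. \textit{Discrete Comput. Geom.} 14, 1995.

\bibitem{CL} Y. Chen and B. Lin. The constant inapproximability of the parameterized dominating set problem. \textit{SIAM J. Comput.} 48, 2019.

\bibitem{CMR} C. Cheng, D. Mock and P. Rossmanith. On the impact of stability and the Helly property on the dominating set problem. arXiv:2607.17931, 2026.

\bibitem{Cl} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \textit{J. ACM} 42, 1995.

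\bibitem{DF} R. G. Downey and M. R. Fellows. \textit{Parameterized Complexity}. Springer, 1999.

\bibitem{DMT} J. Dreier, N. M\"ahlmann and S. Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{ERS} G. Even, D. Rawitz and S. Shahar. Hitting sets when the VC-dimension is small. \textit{Inform. Process. Lett.} 95, 2005.

\bibitem{FPST} G. Fabia\'nski, M. Pilipczuk, S. Siebertz and S. Toru\'nczyk. Progressive algorithms for domination and independence. \textit{STACS}, 2019.

\bibitem{Ha} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \textit{J. Combin. Theory Ser. A} 69, 1995.

\bibitem{KLM} Karthik C. S., B. Laekhanukit and P. Manurangsi. On the parameterized complexity of approximating dominating set. \textit{J. ACM} 66, 2019.

\bibitem{KAR} V. S. A. Kumar, S. Arya and H. Ramesh. Hardness of set cover with intersection 1. \textit{ICALP}, 2000.

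\bibitem{LRSW} B. Lin, X. Ren, Y. Sun and X. Wang. Constant approximating parameterized $k$-SetCover is W[2]-hard. \textit{SODA}, 2023.

\bibitem{Ma} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \textit{Ann. Probab.} 18, 1990.

\bibitem{M02} J. Matou\v{s}ek. \textit{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{M04} J. Matou\v{s}ek. Bounded VC-dimension implies a fractional Helly theorem. \textit{Discrete Comput. Geom.} 31, 2004.

\bibitem{Na} J. Nash. Non-cooperative games. \textit{Ann. of Math.} 54, 1951.

\bibitem{PRS} G. Philip, V. Raman and S. Sikdar. Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond. \textit{ACM Trans. Algorithms} 9, 2012.

\bibitem{TV} J. A. Telle and Y. Villanger. FPT algorithms for domination in sparse graphs and beyond. \textit{Theoret. Comput. Sci.} 770, 2019.

\end{thebibliography}

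\end{document}
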